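\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\rKh}{\overline{\mathrm{Kh}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\End}{End}

\title{Sano's operator detects the unknot over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit operator of bidegree $(2,2)$ on the rational
Khovanov complex of a knot. Its commutator with Sano's operator $e$ is
homotopic to twice the product of the base point action and the quantum
grading. Passing to Lee's deformation, we deduce that $e$ is non-zero on
the reduced rational Khovanov homology of every nontrivial knot. This is
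a weak form of a positive answer to a question of Kotelskiy, Watson and
Zibrowius. The question itself remains open, and we give a sufficient
condition for a positive answer in terms of $e$.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology~\cite{kh} is built from the Frobenius algebra
$\bQ[x]/(x^2)$. Lee~\cite{lee} and Bar-Natan~\cite{bn} deformed this
algebra, and over $\bQ$ their deformations are
equivalent~\cite{khfrob}. For a knot $K$ the result is a complex of free
$\bQ[X]$-modules whose reduction modulo $X$ computes the reduced
homology $\rKh(K)$. Up to homotopy it is the sum of one copy of $\bQ[X]$,
which lies in quantum degree $s(K)$~\cite{ras}, and of complexes
$$\bQ[X]\xrightarrow{\;X^k\;}\bQ[X],\qquad k\geq 1,$$
which we call \emph{bars of length} $k$. By Kronheimer and Mrowka's
theorem~\cite{km} every nontrivial knot has a bar. Bars can have length
greater than two~\cite{mm}, and Kotelskiy, Watson and Zibrowius
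asked whether every nontrivial knot has a bar of length
one~\cite[Question~9.4]{kwz}. Cheng~\cite{cheng} recently proved the
corresponding statement for Bar-Natan homology over $\mathbb{F}_2$, and
deduced Shumakovitch's conjecture on $2$-torsion~\cite{shu} for knots.
His proof depends on the characteristic being two, and does not
answer the rational question.

Gorsky, Hogancamp and Mellit~\cite{ghm} found an operator on reduced
HOMFLY-PT homology which satisfies the hard Lefschetz property.
Sano~\cite{sano1,sano2} defined its analogue $e$ on Khovanov homology,
showed that it distinguishes the Conway knot from the Kinoshita--Terasaka
knot, and used it to obstruct sliceness. The hard Lefschetz property is
lost in the passage to Khovanov homology: the reduced homology of the
right-handed trefoil lies in quantum degrees $2$, $6$ and $8$. To our
knowledge, no general nonvanishing theorem for $e$ over $\bQ$ has
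appeared in the literature.

In the first part of this paper we find a substitute for the hard
Lefschetz property. We define a chain map $\ell$ of bidegree $(2,2)$ on
the Khovanov complex and prove that
$$e\ell-\ell e\simeq 2X\bar q,$$
where $X$ is the dot at the base point and $\bar q$ is the reduced
quantum grading. The map $\ell$ is a sum over the squares of the cube of
resolutions. Like the second differential of Szab\'o~\cite{szabo}, which has the
same bidegree, it uses the embedding of the diagram in the sphere. We do
not prove that $\ell$ is a knot invariant, since we do not need this.
The idea of producing the quantum grading from a commutator is already present, modulo two
and with other operators, in Cheng's conjugation
formula~\cite[Proposition~2.3]{cheng}.

In the second part we pass to Lee's deformation and distinguish two
cases. If there is a bar of length one, we show that the first
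differential of the deformation is a commutator with $e$, so that
$e\neq0$. If there is none and $e$ vanishes on $\rKh(K)$, we divide the
relation above by $X$. This gives an action of $sl_2$ on $\rKh(K)$ which
rules out bars of any length. We conclude that
$$e\neq 0\ \text{ on }\ \rKh(K;\bQ)\ \text{ for every nontrivial knot }K.$$
In particular, $\rKh^{i,j}(K;\bQ)$ and $\rKh^{i+2,j+4}(K;\bQ)$ are both
non-zero for some $(i,j)$.

We fall short of answering the question of Kotelskiy, Watson and
Zibrowius. The first case shows that our theorem would follow from a
positive answer. In the other direction, we prove that the answer is
positive for every knot on whose Khovanov homology the operator $Xe$
vanishes.

We assume familiarity with~\cite{kh} and~\cite{lee}. Beyond these, the only
substantial result we use is Kronheimer and Mrowka's theorem. All
coefficients are rational.

\section{The operator $\ell$}\label{sec:op}

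Let $D\subset S^2$ be a diagram of an oriented knot $K$, with $n_+$
positive and $n_-$ negative crossings, and put $n=n_++n_->0$. We assume that no edge joins a
crossing to itself. Choose a base point $*$, which cuts one edge in two,
and number the edges $p_0,\ldots,p_{2n}$ along the knot, starting at $*$.
For $1\le j\le 2n$, the $j$-th \emph{passage} leads from $p_{j-1}$ to
$p_j$ through a crossing, and its \emph{sign} is $\nu_j=(-1)^{j-1}$.

Direct $p_j$ along the knot if $j$ is even and against it if $j$ is odd.
This is the boundary orientation of the black regions of a checkerboard
coloring. Each crossing therefore has one passage of sign $+1$, whose two
edges point into the crossing, and one of sign $-1$, whose two edges point out of it.
Either smoothing joins incoming to outgoing edges, so the circles of
every resolution are directed. We call the circle through $*$
\emph{marked}.

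Let $A=\bQ[x]/(x^2)$, with multiplication $m$ and comultiplication
$\delta(1)=x\otimes1+1\otimes x$, $\delta(x)=x\otimes x$. For a
resolution $v\in\{0,1\}^n$ let $M_v$ be the tensor product of one copy of
$A$ for each circle, and put $M=\bigoplus_vM_v$. For an edge $p$ let
$x_p$ be multiplication by $x$ on the circle containing $p$, and put
$X=x_{p_0}=x_{p_{2n}}$. For a crossing $c$ let $s_c\colon M\to M$ be the
saddle map which changes the smoothing at $c$, in either direction. The
operators $s_c$ and $x_p$ all commute. If $a,b$ are the edges of a
passage through $c$, then
\begin{equation}\label{eq:basic}
s_c^2=x_a+x_b,\qquad x_as_c=s_cx_b .
\end{equation}

Let $\Lambda$ be the exterior algebra on generators $\theta_c$, one for
each crossing. Let $E_c$ be multiplication by $\theta_c$, let $F_c$ be the
corresponding contraction, and put $N_c=E_cF_c$. We compute in the superalgebra
$\End(M)\otimes\End(\Lambda)$, in which $\End(M)$ is even, and we write
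$[\;,\,]$ for the supercommutator. The Khovanov complex is
$$C=\bigoplus_vM_v\otimes\theta_v\subset M\otimes\Lambda,\qquad
d=\sum_cs_cE_c,$$
where $\theta_v$ is the product of the $\theta_c$ with $v_c=1$.

Put $X_j=(-1)^jx_{p_j}$, and $\eta_j=\nu_js_cF_c$ if the $j$-th passage
goes through $c$. The $\eta_j$ are the usual dot-sliding
homotopies~\cite{hn,bs}. By~\eqref{eq:basic},
\begin{equation}\label{eq:eta}
[d,\eta_j]=X_{j-1}-X_j,\qquad X_{j-1}\eta_j+\eta_jX_j=0,\qquad
\sum_j\eta_j=0 .
\end{equation}

\begin{defn}\label{def:e}
$e=\sum_{j<k}\eta_j\eta_k$.
\end{defn}

Up to normalization this is Sano's operator~\cite{sano1,sano2} in the
case of a knot. We use nothing about it except this formula. It has
bidegree $(-2,-4)$ and commutes with $X$. The first relation
in~\eqref{eq:eta} gives the telescoping sum
\begin{equation}\label{eq:telescope}
[d,e]=X_0\sum_j\eta_j+\sum_j\eta_jX_{2n}
-\sum_j(X_{j-1}\eta_j+\eta_jX_j),
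\end{equation}
so the other two relations show that $e$ is a chain map.

\subsection{Local relations}\label{ssec:local}

Define $g,\Delta\colon A\to A$ by
$$g(1)=1,\quad g(x)=-x,\qquad \Delta(1)=0,\quad\Delta(x)=1.$$
Then $[\Delta,x]=g$, $[x,g]=2x$ and $gx+xg=0$. On $A\otimes A$ put
$T=\delta m$, let $P$ exchange the two factors, and use subscripts for
operators acting on one factor. Evaluation on the standard bases gives
\begin{equation}\label{eq:local}
\begin{gathered}
m\delta=2x,\qquad mg_1\delta=mg_2\delta=0,\\
Tg_1+g_1T-\delta gm=(x_2-x_1)P,\qquad
Tg_1+g_2T-\delta gm=x_1-x_2 .
\end{gathered}
\end{equation}
We write $g_Z$ and $\Delta_Z$ for these operators on the circle $Z$, and
$g_p$ for $g$ on the circle containing the edge $p$. Let $g^c$ be the
sum of the $g_Z$ over the one or two circles which pass through $c$.
A saddle lowers the degree by one, so $[s_c,g^c]=s_c$. The
\emph{reduced quantum grading} is the operator
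$$\bar q=\sum_{Z\text{ unmarked}}g_Z+\sum_cN_c+n_+-2n_-,$$
which commutes with $X$.

Give each circle a starting point. For the marked circle this is $*$,
and for any other circle it is the initial point of its edge of smallest
index. Let $p$ be an edge of the circle $Z$. If $Z$ passes through $c$,
once or twice, let $\phi^c_Z(p)\in\{0,\half,1\}$ be the proportion of these
visits which occur before $p$ when we go round $Z$ from its starting
point. Otherwise put $\phi^c_Z(p)=0$. Define an operator $\psi^c_p$ on
each $M_v$ by
$$\psi_p^c=\begin{cases}
\phi^c_Z(p)\,g_Z&\text{if $p$ lies on an unmarked circle $Z$},\\
(\phi^c_Z(p)-\half)\,g_Z&\text{if $p$ lies on the marked circle $Z$},
\end{cases}$$
and put $\psi_p^{cc'}=\psi_p^c-\psi_p^{c'}$.

Fix crossings $c\neq c'$ and smoothings of all the other crossings. This
determines a square in the cube of resolutions, and a directed plane
graph with vertices $c$ and $c'$. As many arcs of this graph run from $c$ to $c'$
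as from $c'$ to $c$. We call the square \emph{disjoint}, a \emph{chain}
or a \emph{clasp} according as this number is $0$, $1$ or $2$. In a
chain there is one loop at each vertex. In a clasp the graph has two
opposite resolutions with one circle and two opposite resolutions with
two circles. Put $\varepsilon(p)=1$ if $p$ lies on an arc from $c$ to
$c'$, put $\varepsilon(p)=-1$ if it lies on an arc from $c'$ to $c$, and
put $\varepsilon(p)=0$ otherwise. Let
$$r=\begin{cases}\frac14&\text{on the one-circle resolutions of a
clasp},\\ \half&\text{on all other resolutions},\end{cases}
\qquad \chi_p=r\,\varepsilon(p)\,g_p .$$

Suppose that a circle $Z$ passes through both $c$ and $c'$. The functions
$\phi_Z^c-\phi_Z^{c'}$ and $r\varepsilon$ have the same jumps along $Z$,
so
$$\phi_Z^c(p)-\phi_Z^{c'}(p)=k_Z+r\,\varepsilon(p)$$
for a constant $k_Z$. Let $\Delta^{cc'}$ be the sum of the operators
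$k_Z\Delta_Z$ over all such circles. Then
\begin{equation}\label{eq:decomp}
\psi_p^{cc'}=[\Delta^{cc'},x_p]+\chi_p+\alpha_p-\alpha'_p .
\end{equation}
Here $\alpha_p$ is $\phi_Z^c(p)g_Z$ if the circle $Z$ containing $p$ passes
through $c$ but not through $c'$, and is zero otherwise. The operator
$\alpha_p'$ is defined symmetrically. Note that $\alpha_p$ commutes with
$s_{c'}$ and $\alpha'_p$ commutes with $s_c$. Moreover, $\alpha'_p=0$ if $p$
is incident to $c$.

In a clasp there are two ways to match the circles of a two-circle
resolution with those of the opposite one. We can match circles which
share an arc with $\varepsilon=1$, or circles which share an arc with
$\varepsilon=-1$. Let $I_+$ and $I_-$ be the resulting isomorphisms. They
differ by $P$. Put $\pi_{cc'}=\half(I_+-I_-)$ on the two-circle
resolutions of clasps, and $\pi_{cc'}=0$ on all other resolutions.

\begin{defn}
For $c\neq c'$ put
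$$\omega_{cc'}=\pi_{cc'}-[s_c,[s_{c'},\Delta^{cc'}]],$$
and put $\omega_{cc}=0$. Define $\ell=\half\sum_{c,c'}\omega_{cc'}E_cE_{c'}$.
\end{defn}

We have $\omega_{c'c}=-\omega_{cc'}$, and $\omega_{cc'}$ vanishes on disjoint
squares. The operator $\ell$ preserves $C$ and has bidegree $(2,2)$.

\begin{lem}\label{lem:local}
Let $c\neq c'$ and let $p$ be an edge. Let $a,b$ be the edges of a
passage of sign $\nu$ through $c$, and put
$\lambda=\half\bigl(s_c(g_a-g_b)+(g_a-g_b)s_c\bigr)$. Then
\begin{align}
[x_p,\omega_{cc'}]&=[s_c,[s_{c'},\psi_p^{cc'}]],\label{eq:A}\\
s_c\omega_{cc'}+\omega_{cc'}s_c&=
[s_{c'},\psi_a^{cc'}+\psi_b^{cc'}+\tfrac{\nu}{2}g^c],\label{eq:B}\\
\omega_{cc'}x_b-x_a\omega_{cc'}&=
[s_{c'},\psi_a^{cc'}s_c-s_c\psi_b^{cc'}+\nu\lambda].\label{eq:C}
\end{align}
\end{lem}

\begin{proof}
For any operator $W$ on $M$, the relations~\eqref{eq:basic} give
\begin{gather*}
s_c[s_c,W]+[s_c,W]s_c=[x_a+x_b,W],\\
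x_a[s_c,W]-[s_c,W]x_b=[W,x_a]s_c-s_c[W,x_b].
\end{gather*}
Substitute~\eqref{eq:decomp} into the three identities. By these formulas the terms
containing $\Delta^{cc'}$ agree on the two sides, and the terms containing
$\alpha$ and $\alpha'$ vanish. Write $\pi=\pi_{cc'}$. Since
$m(1-P)=0$ and $(1-P)\delta=0$, we have $s_c\pi=\pi s_c=0$. It remains to
prove that
\begin{gather*}
\text{(a)}\quad [x_p,\pi]=[s_c,[s_{c'},\chi_p]],\qquad
\text{(b)}\quad [s_{c'},\chi_a+\chi_b+\tfrac{\nu}{2}g^c]=0,\\
\text{(c)}\quad \pi x_b-x_a\pi=[s_{c'},Y],\quad\text{where }
Y=\chi_as_c-s_c\chi_b+\nu\lambda .
\end{gather*}
All three are clear on a disjoint square, and (a) is clear if
$\varepsilon(p)=0$.

\emph{Chains.} Here $\pi=0$. Let $g_L$ be $g$ on the loop at $c$ when
this loop is a circle by itself, and zero otherwise. Define $g_{L'}$ in
the same way at $c'$. Then $g_L$ commutes with $s_{c'}$, and $g_{L'}$
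commutes with $s_c$. If $\varepsilon(p)\neq0$, then $G=g_p+g_L+g_{L'}$
is the sum of the $g_Z$ over all circles of the graph, and
$[s_{c'},G]=s_{c'}$. Hence $[s_c,[s_{c'},g_p]]=0$, which is (a).

One of $a,b$ lies on the loop at $c$, and the other has
$\varepsilon=-\nu$. Thus $\chi_a+\chi_b+\frac\nu2g^c=\frac\nu2g_L$, which
gives (b). Using $gm=m(g_1+g_2-1)$ and $\delta g=(g_1+g_2+1)\delta$ we
find the following values of $Y$.
$$\begin{array}{c|cc}
& s_c\text{ merges}& s_c\text{ splits}\\ \hline
b\text{ on the loop}&\frac\nu2\,m(1-2g_L)&-\frac\nu2\,g_L\delta\\[2pt]
a\text{ on the loop}&\frac\nu2\,mg_L&\frac\nu2\,(2g_L+1)\delta
\end{array}$$
Whether $s_c$ merges or splits does not depend on the smoothing at $c'$.
So $Y$ commutes with $s_{c'}$, which is (c).

\emph{Clasps.} For (a), write $\varepsilon=\varepsilon(p)$ and number the
circles of both two-circle resolutions so that $p$ lies on the first.
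Then $\pi=\frac\varepsilon2(1-P)$. On a one-circle resolution $\pi=0$, and
$$[s_c,[s_{c'},\chi_p]]=\tfrac\varepsilon2(xg+gx)-\varepsilon\,mg_1\delta=0.$$
On a two-circle resolution, \eqref{eq:local} gives
$$[s_c,[s_{c'},\chi_p]]=\tfrac\varepsilon2(Tg_1+g_1T-\delta gm)
=\tfrac\varepsilon2(x_2-x_1)P=[x_1,\pi].$$

Both $a$ and $b$ have $\varepsilon=-\nu$, so
$\chi_a+\chi_b=-\frac\nu2g^c$, which gives (b). For (c), number the
circles so that $a$ lies on the first and $b$ on the second. Then
$\pi=-\frac\nu2(1-P)$. We have
$Y=\nu(\frac14\delta g-\half g_2\delta)$ when $s_c$ splits, and
$Y=\nu(\half mg_1-\frac14gm)$ when $s_c$ merges. On a one-circle
resolution $[s_{c'},Y]=\frac\nu2(xg+gx)=0$. On a two-circle resolution
$$[s_{c'},Y]=\tfrac\nu2(Tg_1+g_2T-\delta gm)=\tfrac\nu2(x_1-x_2)
=\pi x_2-x_1\pi.\qedhere$$
\end{proof}

\subsection{The cocycle condition}

\begin{prop}\label{prop:chain}
The operator $\ell$ commutes with $d$ and with $X$.
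\end{prop}

\begin{proof}
Since $\psi^{cc'}_{p_0}=0$, equation~\eqref{eq:A} shows that
$\omega_{cc'}$ commutes with $X$. To prove that $[d,\ell]=0$ we have to
show that
$$o=[s_c,\omega_{c'c''}]+[s_{c'},\omega_{c''c}]+[s_{c''},\omega_{cc'}]$$
vanishes for any three distinct crossings. We have
$\psi^{c'c''}_p+\psi^{c''c}_p+\psi^{cc'}_p=0$. By~\eqref{eq:A}, it follows
that $o$ commutes with every $x_p$. By~\eqref{eq:A} and~\eqref{eq:B}, if $a,b$
are the edges of a passage through $c$, then
$$s_co+os_c=\sum_{p=a,b}
[s_{c'},[s_{c''},\psi_p^{c'c''}-\psi_p^{cc''}+\psi_p^{cc'}]]=0 .$$
By symmetry $o$ also anticommutes with $s_{c'}$ and $s_{c''}$.

Fix the smoothings of the other crossings, and let $\Gamma$ be the resulting plane graph with
vertices $c,c',c''$. Circles disjoint from $\Gamma$ play no role. If $\Gamma$ is disconnected,
we may assume that $c''$ is the only vertex of its component, and then
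each term of $o$ vanishes. So let $\Gamma$ be connected.

For a resolution $v$ of $\Gamma$, the operator $o$ restricts to a map
$o_v\colon A^{\otimes i}\to A^{\otimes j}$ to the opposite resolution.
Here $i+j$ is odd, and $o_v$ has degree $-1$ for the grading $\sum g_Z$.
Since $o_v$ commutes with all dots and $\Gamma$ is connected, all the dots on
the source and on the target act in the same way on $o_v$. Hence $o_v$ is the
composite of the iterated product $A^{\otimes i}\to A$, multiplication
by an element of $A$, and the iterated coproduct $A\to A^{\otimes j}$.
A non-zero map of this kind has degree at most $2-i-j$. Thus $o_v=0$ if
$i+j\geq5$, and $o_v$ is a multiple of $m$ or $\delta$ if $i+j=3$.

The graph $\Gamma$ has five faces. The boundaries of the black faces and the
boundaries of the white faces form opposite resolutions with $i+j=5$, so
$o_v=0$ for some $v$. If $o_v=0$ and $w$ differs from $v$ at one crossing,
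say $c$, then $s_co_w=-o_vs_c=0$. Over $\bQ$, the composite of $m$ or $\delta$ with a
further saddle is never zero. Hence $o_w=0$, and it follows that $o=0$.
\end{proof}

\subsection{The commutator with $e$}

\begin{thm}\label{thm:comm}
There is an operator $\rho$ on $C$, of bidegree $(-1,-2)$ and commuting
with $X$, such that
$$[e,\ell]=2X\bar q+[d,\rho].$$
\end{thm}

\begin{proof}
We regard $\ell$ as a first order deformation of $d$, and deform the
computation~\eqref{eq:telescope}. Adjoin an odd scalar $\epsilon$ with
$\epsilon^2=0$, and put
$$\tilde d=d+\epsilon\ell,\qquad
\tilde s_c=s_c+\epsilon\sum_{c'}\omega_{c'c}E_{c'},\qquad
\tilde x_p=x_p+\epsilon\sum_{c'}[s_{c'},\psi^{c'}_p]E_{c'} .$$
By Proposition~\ref{prop:chain} we have $\tilde d^2=0$. Since
$\tilde s_c=[\tilde d,F_c]$, we get $[\tilde d,\tilde s_c]=0$ and
$[\tilde d,\tilde s_cF_c]=\tilde s_c^2$.

Consider the $j$-th passage. Let $c$ be its crossing, and write
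$a=p_{j-1}$, $b=p_j$, $\nu=\nu_j$ and $s=s_c$. With $\lambda$ as in
Lemma~\ref{lem:local}, define
\begin{gather*}
\tau_j=\psi_a^c+\psi_b^c+\tfrac\nu2(g^c+N_c),\qquad
\sigma_j=\psi_a^cs-s\psi_b^c+\nu\lambda,\\
\tilde\eta_j=\nu(\tilde s_cF_c-\epsilon\tau_j),\qquad
\tilde X_j=(-1)^j\tilde x_{p_j}.
\end{gather*}
We also put $\tilde X_0=\tilde x_{p_0}$. We first determine what becomes of each of the three relations
in~\eqref{eq:eta}.

\emph{The first relation.} We claim that
$$\tilde x_a+\tilde x_b-\tilde s_c^2=\epsilon[d,\tau_j].$$
For $c'\neq c$, the terms containing $E_{c'}$ agree by~\eqref{eq:B}. The
terms containing $E_c$ agree because $[s,g^c]=s$ and $[d,N_c]=-sE_c$. It
follows that
\begin{equation}\label{eq:first}
[\tilde d,\tilde\eta_j]=\tilde X_{j-1}-\tilde X_j .
\end{equation}

\emph{The second relation.} By~\eqref{eq:C} for $c'\neq c$, and by
inspection for $c'=c$,
$$\tilde x_a\tilde s_c-\tilde s_c\tilde x_b
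=\epsilon\bigl([d,\sigma_j]-\nu[s,\lambda]E_c\bigr).$$
We also have $[\tilde x_b,F_c]=\epsilon[s,\psi_b^c]$ and
$[d,\sigma_j]F_c=[d,\sigma_jF_c]-\sigma_js$. Therefore
$$\tilde X_{j-1}\tilde\eta_j+\tilde\eta_j\tilde X_j
=\epsilon\bigl([d,\sigma_jF_c]+R_j\bigr),$$
where
$$R_j=-\sigma_js-\nu[s,\lambda]N_c+s[s,\psi_b^c]-x_a\tau_j+\tau_jx_b .$$
Since $s^2=x_a+x_b$, the terms of $R_j$ containing $\psi$ add up to
$$-(x_a\psi_a^c+\psi_a^cx_a)+(x_b\psi_b^c+\psi_b^cx_b)=0 .$$
For the remaining terms we use
$$[s,\lambda]=\half[x_a+x_b,g_a-g_b]=x_a-x_b,\qquad
\lambda s+\half(x_ag^c-g^cx_b)=x_b .$$
To check the last identity, suppose first that one circle passes through $c$. Then
$\lambda s=0$ and $\half[x,g]=x$. If two circles pass through $c$, it reads
$$\half(g_1-g_2)T+\half\bigl(x_1(g_1+g_2)-(g_1+g_2)x_2\bigr)=x_2,$$
which holds on the four basis vectors. We obtain
$$R_j=-\nu\bigl(x_b+\tfrac32(x_a-x_b)N_c\bigr)
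=X_j-\tfrac32(X_{j-1}+X_j)N_c .$$

Let $j$ and $k$ be the two passages through $c$, and put
$\mu_c=X_{j-1}+X_j+X_{k-1}+X_k$. The indices $j$ and $k$ have opposite parities, so
$\mu_c$ vanishes on the smoothing of $c$ which is incompatible with the
orientation of $K$. On $C$ we thus have $\mu_cN_c=0$ if $c$ is positive,
and $\mu_cN_c=\mu_c$ if $c$ is negative. By~\eqref{eq:eta}, each $X_j$ is
homotopic to $X$ through a homotopy which commutes with $X$. Hence, through
such a homotopy,
\begin{equation}\label{eq:second}
\sum_jR_j\simeq(2n-6n_-)X=2(n_+-2n_-)X .
\end{equation}

\emph{The third relation.} The two passages through a crossing have
opposite signs, so $\sum_j\tilde\eta_j=-\epsilon\sum_j\nu_j\tau_j$. When
a circle $Z$ goes through $c$, the function $\phi_Z^c$ increases by $1$
if $Z$ visits $c$ once, and by $\half$ if it visits $c$ twice. It also drops by
$1$ if $Z$ is unmarked and we arrive at its starting point. So the two
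passages through $c$ contribute
$$N_c+\sum_Z g_Z$$
to $\sum_j\nu_j\tau_j$, where $Z$ runs over the unmarked circles which
start at $c$. Every unmarked circle starts at exactly one crossing, and
therefore
\begin{equation}\label{eq:third}
\sum_j\tilde\eta_j=-\epsilon(\bar q-n_++2n_-).
\end{equation}

Now put $\tilde e=\sum_{j<k}\tilde\eta_j\tilde\eta_k=e+\epsilon e'$, so that
$[\tilde d,\tilde e]=\epsilon([\ell,e]-[d,e'])$. By~\eqref{eq:first},
formula~\eqref{eq:telescope} holds with a tilde on every symbol.
Inserting the second and third relations, we find
$$[\ell,e]-[d,e']=-2X(\bar q-n_++2n_-)
-\sum_jR_j-\Bigl[d,\sum_j\sigma_jF_{c(j)}\Bigr],$$
where $c(j)$ is the crossing of the $j$-th passage.
By~\eqref{eq:second}, this proves that $[e,\ell]\simeq2X\bar q$. All the
homotopies which occur preserve $C$ and have bidegree $(-1,-2)$.

It remains to show that they commute with $X$. Since $\omega_{cc'}$ does, it is enough to
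treat $\tau_j$ and $\sigma_j$. Note that $[X,g_Z]$ is $2X$ if $Z$ is marked
and zero otherwise. Fix the smoothings away from $c$, and consider the
smoothing at $c$ for which two circles pass through $c$. For $p=a,b$, let
$\gamma_p$ be $1$ if $p$ lies on the marked circle in this resolution,
and $0$ otherwise. Going round the marked circle from $*$, we see that
for both smoothings at $c$ the coefficient in $\psi_p^c$ of $g$ on the
marked circle is $-\frac\nu2\gamma_p$. Hence
$$[X,\psi_p^c]=-\nu\gamma_pX,\quad [X,g^c]=2(\gamma_a+\gamma_b)X,\quad
[X,\lambda]=(\gamma_a-\gamma_b)Xs .$$
It follows that $[X,\tau_j]=[X,\sigma_j]=0$.
\end{proof}

\begin{rem}
The homology of the right-handed trefoil has generators in bidegrees
$(0,1)$, $(0,3)$, $(2,5)$ and $(3,9)$. If $z$ is the one in bidegree
$(0,3)$, then $ez=0$, and the theorem says that $e\ell z=4Xz\neq0$. So $\ell$
maps bidegree $(0,3)$ onto $(2,5)$, and $e$ maps $(2,5)$ onto $(0,1)$.
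\end{rem}

\section{Nonvanishing}\label{sec:nonvan}

In this section we replace $A$ by Lee's algebra $\bQ[t][x]/(x^2-t)$,
with $\delta(1)=x\otimes1+1\otimes x$ and
$\delta(x)=x\otimes x+t\,1\otimes1$. Let $\mathcal C$ be the resulting
complex. The dot $X$ at the base point satisfies $X^2=t$, and
$\mathcal C$ is a free $\bQ[X]$-module. It has a basis given by the labelings of
the unmarked circles by $1$ and $x$. We have $\mathcal C/X^2\mathcal C=C$,
and $\mathcal C/X\mathcal C$ is the reduced Khovanov complex. We extend
$\bar q$ to the $\bQ[X]$-linear operator which multiplies each basis
element by its reduced quantum degree.

The relations~\eqref{eq:basic} still hold, so
Definition~\ref{def:e} gives a $\bQ[X]$-linear chain map $e$ on
$\mathcal C$. We write $\bar e$ for the induced operator on
$\rKh(K)$.

Expand the differential in our basis as $d=\sum_kX^kd_k$. The map $d_1$
induces an operator $b$ of bidegree $(1,2)$ on $\rKh(K)$. It is the
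connecting homomorphism of the sequence
$$0\to\mathcal C/X\mathcal C\xrightarrow{\;X\;}\mathcal C/X^2\mathcal C
\to\mathcal C/X\mathcal C\to0,$$
and its rank is the number of bars of length one. We treat the cases
$b\neq0$ and $b=0$ separately.

\subsection{Bars of length one}

\begin{prop}\label{prop:short}
There is an operator $\bar\partial$ of bidegree $(3,6)$ on $\rKh(K)$
such that
$$4b=[\bar\partial,\bar e].$$
In particular, the number of bars of length one is at most twice the
rank of $\bar e$.
\end{prop}

\begin{proof}
The operators $\ell$ and $\rho$ commute with $X$, so we can lift them to
homogeneous $\bQ[X]$-linear operators on $\mathcal C$. By
Proposition~\ref{prop:chain} and Theorem~\ref{thm:comm}, there are
$\bQ[X]$-linear operators $\partial$ and $\beta$ such that
$$[d,\ell]=X^2\partial,\qquad
[e,\ell]=2X\bar q+[d,\rho]+X^2\beta .$$
The first equation shows that $[d,\partial]=0$ and that $\partial$ has
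bidegree $(3,6)$. Since $d_k$ raises $\bar q$ by $2k$, we have
$[\bar q,d]=2Xd'$, where $d'=\sum_kkX^{k-1}d_k$. Apply $[d,-]$ to the
second equation and cancel $X^2$. This gives
$$[e,\partial]=-4d'+[d,\beta].$$
Now reduce modulo $X$ and pass to homology.
\end{proof}

\begin{rem}
The operator $\partial$ has the bidegree of the first differential in
Ballinger's $E(-1)$ spectral sequence~\cite{ball}. We neither prove nor use that the two
are related.
\end{rem}

\subsection{No bars of length one}

\begin{lem}\label{lem:sl2}
Let $V$ be a finite-dimensional graded vector space with grading
operator $\bar q$. Let $u$ and $w$ be operators of degrees $-2$ and $2$
such that $[u,w]=2\bar q$. Then every homogeneous operator of positive
degree which commutes with $u$ is zero.
\end{lem}

\begin{proof}
The operators $w$, $\bar q$ and $-\half u$ form an $sl_2$-triple. In the
finite-dimensional representation $\End(V)$, an operator commuting with
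$u$ is a lowest weight vector, and so its weight is not positive.
\end{proof}

\begin{prop}\label{prop:long}
If $b=0$ and $\bar e=0$, then $\rKh(K)$ is one-dimensional.
\end{prop}

\begin{proof}
Put $V=\rKh(K)$. By Gaussian elimination, $\mathcal C$ is the direct sum
of a contractible complex and a complex $V\otimes\bQ[X]$ whose
differential is divisible by $X$. Since $b=0$, this differential is in fact
divisible by $X^2$. Thus
$$\Kh(K)=V\otimes\bQ[X]/(X^2).$$
A homogeneous change of basis commutes with $\bar q$ modulo $X$.
Hence $X\bar q$ acts on $\Kh(K)$ as $X$ times the grading operator of $V$.

The operator $e$ induces a chain map $e_0+Xe_1+\cdots$ of $V\otimes\bQ[X]$,
with $e_i\in\End(V)$ and $e_0=\bar e=0$. The operator $\ell$ acts on $\Kh(K)$ as
$\ell_0+X\ell_1$. Here $e_1$ and $\ell_0$ have quantum degrees $-2$ and
$2$. The coefficient of $X$ in Theorem~\ref{thm:comm} gives
\begin{equation}\label{eq:sl2}
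[e_0,\ell_1]+[e_1,\ell_0]=2\bar q ,
\end{equation}
so $[e_1,\ell_0]=2\bar q$.

Suppose that the differential of $V\otimes\bQ[X]$ is not zero, and let
$X^kb_k$ be its lowest term. The operator $b_k$ has quantum degree
$2k>0$. The coefficient of $X^{k+1}$ in $[d,e]=0$ gives $[b_k,e_1]=0$.
By Lemma~\ref{lem:sl2} we get $b_k=0$, which is a contradiction. So
the differential vanishes, and the homology of $\mathcal C$ is free of rank
$\dim V$. By Lee's theorem~\cite{lee} this rank is one.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
For every nontrivial knot $K$, the operator $e$ is non-zero on
$\rKh(K;\bQ)$.
\end{thm}

\begin{proof}
Choose a diagram with the least number of crossings. It satisfies the
assumptions of Section~\ref{sec:op}. Suppose that $\bar e=0$. Then $b=0$ by
Proposition~\ref{prop:short}, so $\rKh(K;\bQ)$ is one-dimensional by
Proposition~\ref{prop:long}. Kronheimer and Mrowka~\cite{km} proved that
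the reduced Khovanov homology of a nontrivial knot has rank greater than
one, which is a contradiction.
\end{proof}

\begin{cor}
For every nontrivial knot $K$ there is a bidegree $(i,j)$ such that
$\rKh^{i,j}(K;\bQ)$ and $\rKh^{i+2,j+4}(K;\bQ)$ are both non-zero.
\end{cor}

The last corollary is what we can say about the question of Kotelskiy,
Watson and Zibrowius.

\begin{cor}\label{cor:kwz}
Let $K$ be a nontrivial knot.
\begin{enumerate}
\item If $Xe=0$ on $\Kh(K;\bQ)$, then $K$ has a bar of length one.
\item If $X^ke$ is null-homotopic as a $\bQ[X]$-linear endomorphism of
$\mathcal C$, then $K$ has a bar of length at most $k$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the notation of the proof of Proposition~\ref{prop:long}. If
there is no bar of length one, then $\Kh(K)=V\otimes\bQ[X]/(X^2)$, and
$Xe$ acts on it as $X\bar e$. This is non-zero by Theorem~\ref{thm:main}.

If all bars have length greater than $k$, then the differential of
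$V\otimes\bQ[X]$ is divisible by $X^{k+1}$, and so is every
null-homotopic endomorphism. By Theorem~\ref{thm:main}, $X^ke$ is not
divisible by $X^{k+1}$.
\end{proof}

\begin{rem}
Equation~\eqref{eq:sl2} holds for every knot without bars of length
one. When $e_0\neq0$ it need not define an action of $sl_2$. This
is the case which we are unable to exclude.
\end{rem}

\end{document}
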